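# Spin–Chirality Decoupling in the Diluted Two-Dimensional XY Spin Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat the chirality of the Villain XY spin glass on the square lattice by rigorous methods. The bonds are independent and of $\pm J$ type, with random dilution, and an arbitrarily small fraction of the magnitudes is smeared by an arbitrarily small amount. For an interval of bond concentrations above the percolation threshold, we prove that the spin-glass correlation length stays *bounded* at all temperatures, whereas chiral-glass correlations become long ranged and the chiral-glass susceptibility *diverges* as $T\to0$. For the undiluted model with all magnitudes slightly smeared, we prove $\chi_{CG}\ge c/T^2$, and obtain $\eta_{CG}=0$ and $\nu_{CG}\ge1$.

---

Villain [1] observed that a frustrated XY magnet can break a reflection symmetry as well as a rotational one. It therefore has two kinds of variables, chiralities and spins, and a long-standing question is whether they order on the same length scale. In two dimensions both are expected to order only at $T=0$, so the question concerns the growth of two correlation lengths on cooling.

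Kawamura and Tanemura [2] and Ray and Moore [3] found numerically that the chiral length grows faster. Bokil and Young [4], working with the vortices of the Villain model, estimated $\nu_{CG}=1.8\pm0.3$ and $\eta_{CG}=0.0\pm0.2$, and inferred decoupling from a comparison with $\nu_{SG}\simeq1$. Kosterlitz and Akino [5] later argued from defect energies that the two exponents are equal. The ground-state computations of Weigel and Gingras [6] again favor decoupling, with stiffness exponents $\theta_s=-0.308(30)$ and $\theta_c=-0.114(16)$. Analytic work on ladders and tubes [7], and on a special two-dimensional disorder [8], found no chiral length exceeding the spin length. To our knowledge neither decoupling nor a divergence of the chiral-glass susceptibility has been proved for a two-dimensional XY spin glass with independent bonds.

Here we prove both, for a family of bond distributions on the square lattice. Dilution lets us cut off the spin correlations by known ideas: a frustrated rhombus transmits only even harmonics of the phase [9], frustration shifts the threshold of the diluted Ising spin glass [10], and local changes shift percolation thresholds strictly [11]. The main new step is to show that the chirality nevertheless freezes over arbitrarily large distances. The undiluted model with magnitudes exactly equal to $J$ is not covered.

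We use an $L\times L$ periodic lattice with $N=L^2$ sites. Each oriented bond $e=(x,y)$ carries a phase $A_e$, equal to $0$ or $\pi$ with equal probability, and a magnitude

$$
J_e=\begin{cases}0 & \text{with probability } 1-p \quad\text{(absent)},\\ 1& \text{with probability } p\alpha\quad\text{(unit)},\\ \text{uniform in }[1-\delta,1+\delta]&\text{with probability } p(1-\alpha)\quad\text{(smeared)}.\end{cases}\tag{1}
$$

All these variables are independent, and $0<\delta\le\frac12$. The Villain Hamiltonian is

$$
\mathcal H=\frac12\sum_{e\ \rm present}J_e\Theta_e^2,\qquad \Theta_e=\phi_y-\phi_x-A_e-2\pi m_e,\tag{2}
$$

where the integers $m_e$ are summed over in the partition function. The Villain model of Ref. [4] is $p=\alpha=1$.

The vortex representation [12] takes the following form. A *vortex state* $n$ is the list of circulations of $\Theta$ around closed loops. Among fields with given $n$, the energy has a unique minimizer $\theta=\theta^n$, characterized by conservation of the current $J_e\theta_e$ at every site. Any other such field is $\theta^n$ plus a gradient, and the energies add. Hence $n$ has weight $e^{-H_n/T}$, with

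$$
H_n=\frac12\sum_eJ_e(\theta^n_e)^2,\tag{3}
$$

and the gradient is an independent centered Gaussian. If $\theta$ is a vortex state, so is $-\theta$.

On a plaquette $i$ whose four bonds are present, the charge $Q_i$ is the circulation of $\theta$ divided by $2\pi$. It is a half-integer if $i$ is frustrated and an integer otherwise. The chirality is $\sigma_i=\operatorname{sgn}Q_i$ on such frustrated plaquettes, and zero elsewhere. With $\langle\cdot\rangle$ the thermal and $[\cdot]$ the disorder average, define

$$
G_{SG}(x,y)=[\langle\cos(\phi_x-\phi_y)\rangle^2],\qquad G_{CG}(i,j)=[\langle\sigma_i\sigma_j\rangle^2].\tag{4}
$$

The susceptibilities $\chi_{SG}$ and $\chi_{CG}$ are the sums of these functions over both arguments, divided by $N$. Let $q$ be the mean of $\sigma^1_i\sigma^2_i$ over the frustrated plaquettes, for two replicas, and let $g_{CG}=\frac12(3-[\langle q^4\rangle]/[\langle q^2\rangle]^2)$. The exponents are defined, as in Ref. [4], by

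$$
g_{CG}=\tilde g(L^{1/\nu_{CG}}T),\qquad \chi_{CG}=L^{2-\eta_{CG}}\tilde\chi(L^{1/\nu_{CG}}T).\tag{5}
$$

Neither of the following theorems assumes Eq. (5).

**Theorem 1.** *There is an absolute constant $c_0>0$ such that the following holds for $0\le\alpha<1$.*

*(a) If $\frac12<p<\frac12+c_0\alpha^4$, then $G_{SG}(x,y)\le Ce^{-|x-y|/\xi}$, with $C$ and $\xi$ independent of $T$ and $L$. Thus $\chi_{SG}$ is bounded.*

*(b) If $p>\frac12$ and $p\alpha<\frac12$, there is $\rho>0$ such that*

$$
\liminf_{|i-j|\to\infty}\ \liminf_{T\to0,\ L\to\infty}G_{CG}(i,j)\ge\rho^2 .\tag{6}
$$

*Thus $\chi_{CG}\to\infty$ as $T\to0$ and $L\to\infty$, at any relative rate.*

For every $0<\alpha<1$ and every $\delta$, both parts apply in a nonempty interval of $p$.

**Theorem 2.** *Let $p=1$, $\alpha=0$ and $\delta\le10^{-3}$. For each $\gamma>0$ there is $C_\gamma$, independent of $\delta$, such that for large $L$, all $T$ and all $i\ne j$,*

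$$
\tfrac14-\gamma-C_\gamma\,\frac{T\,|i-j|}{\delta}\ \le\ G_{CG}(i,j)\ \le\ \tfrac14 .\tag{7}
$$

We use two standard facts about bond percolation on the square lattice [13]. Below density $\frac12$ the cluster radius has an exponential tail, and above $\frac12$ there is a unique infinite cluster. The constants $C$ and $c$ may change from line to line.

We begin with the spins and prove Theorem 1(a). Call the northwest and southeast corners of a plaquette its *tips*, and the other two corners its *terminals*. A plaquette is a *diamond* if its four bonds are present and the other bonds at its tips are absent. A diamond is a *cage* if it is frustrated and all its bonds are unit bonds. Distinct diamonds share no bond. Given the set $\omega$ of present bonds, diamonds are therefore cages independently, with probability $s_0=\alpha^4/2$.

Integrating over the tips of a cage gives a weight $f(\psi)f(\psi+\pi)$, where $\psi$ is the phase difference between the terminals and $f$ has period $2\pi$. This weight has period $\pi$. Let $\omega^*$ be $\omega$ with the bonds of all cages removed. Once the tips of all cages are integrated out, rotating any cluster of $\omega^*$ by $\pi$ is a symmetry. The conditional mean of a tip spin reverses when both its terminals are rotated. It follows that, at every temperature, $\langle\cos(\phi_x-\phi_y)\rangle=0$ unless $\omega^*$ connects a site within distance 1 of $x$ to a site within distance 1 of $y$.

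It remains to show that connections in $\omega^*$ decay exponentially, which we do by the method of Aizenman and Grimmett [11]. Mark each plaquette independently with probability $s\le\frac12$, and let the cages be the marked diamonds. Give the bonds in the annulus $20\le|x|_\infty\le\ell-20$ density $p'$, and all others density $p$, with $p,p'\in[\frac14,\frac34]$. Let $\vartheta(p',s)$ be the probability that $\omega^*$ joins the origin to $|x|_\infty=\ell$. We claim that, for an absolute constant $C_1\ge2$,

$$
|\partial_{p'}\vartheta|\le-C_1\,\partial_s\vartheta .\tag{8}
$$

The left side is at most the expected number of pivotal bonds in the annulus, and $-\partial_s\vartheta$ is the expected number of pivotal marks. So it suffices to turn any configuration with a pivotal bond $e$ into one with a nearby pivotal mark, by changing boundedly many bonds and removing boundedly many marks. Such changes cost a bounded factor in probability, uniformly in $s$.

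Let $B$ be the $9\times9$ square of sites centered on an end of $e$, without its four corners. Remove, one at a time, the marks of plaquettes having a corner within distance 1 of $B$. If a removal changes the event, for either state of $e$, we have found a pivotal mark. Otherwise $e$ is still pivotal, and the bonds meeting $B$ no longer affect any cage.

Delete all these bonds. The connection now fails, but there are two distinct sites adjacent to $B$, one joined to the origin and one to $|x|_\infty=\ell$. We can choose distinct neighbors of them in $B$, because its corners were omitted. Put a diamond on a central plaquette. The graph $B$ minus the two tips is 2-connected, so Menger's theorem lets us join the two sites to the two terminals by disjoint paths through it. Make these paths present. The mark of the central plaquette is then pivotal, which proves Eq. (8).

Integrating Eq. (8) along a straight line gives $\vartheta(p,s_0)\le\vartheta(p-s_0/C_1,0)$. If $p<\frac12+s_0/C_1$, the right side requires a crossing of the annulus in subcritical percolation, and is exponentially small in $\ell$. Taking $\ell=|x-y|_\infty-5$ proves Theorem 1(a).

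We now turn to the chirality, and take $T\le1$. For two replicas put

$$
u=\tfrac12(\theta^1+\theta^2),\qquad v=\tfrac12(\theta^1-\theta^2).\tag{9}
$$

The first step is the familiar device of averaging over a single coupling [14].

**Lemma 1.** *We have $\langle\theta_e^2\rangle\le C$. If $e$ is smeared, the average of $\langle u_e^2v_e^2\rangle$ over $J_e$ alone is at most $CT/\delta$.*

*Proof.* Given the phases, $\Theta_e$ has a Gaussian distribution restricted to a translate of $2\pi\mathbb Z$, with $J_e/T\ge\frac12$. Hence $\langle\theta_e^2\rangle\le\langle\Theta_e^2\rangle\le C$. Next, $H_n$ is a minimum of functions linear in $J_e$, so it is concave in $J_e$, with derivative $\theta_e^2/2$. Therefore

$$
\frac{\partial}{\partial J_e}\langle\theta_e^2/2\rangle\le-\frac1T\operatorname{Var}(\theta_e^2/2)=-\frac2T\langle u_e^2v_e^2\rangle .\tag{10}
$$

Integrate over $J_e$. ∎

At low temperature each smeared bond thus has $\theta^1_e\approx\pm\theta^2_e$. We must show that the sign does not change from place to place. A change of sign requires $u$ or $v$ to be small on one bond and not on a nearby bond, and the next lemma shows that this is a rare coincidence.

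Let $P$ be the orthogonal projection, for the ordinary scalar product on present bonds, onto the vectors $I_e/\sqrt{J_e}$ with $I$ a conserved current. For $a,\epsilon>0$ define

$$
W(u)=\sum_{e,f\ \rm smeared}P_{ef}^2\ \mathbf 1\{|u_e|\ge a,\ |u_f|\le\epsilon\}\ \le\ 2N.\tag{11}
$$

**Lemma 2.** *Given $a,w,K>0$, there is $\epsilon>0$, independent of $L$, with the following property. With probability at least $1-e^{-N}$, every pair of vortex states with energies at most $KN$ satisfies $W(u)\le wN$ and $W(v)\le wN$.*

*Proof.* Since $-\theta^2$ is also a vortex state, it is enough to treat $u$. Fix the signs and the types of the bonds, so that the smeared couplings are uniform in a cube. Constants may depend on $K$.

A state with energy at most $KN$ somewhere in the cube has energy at most $3KN$ throughout it. It can be represented in Eq. (2) with phases in $[0,2\pi)$ and $\sum|m_e|\le CN$. So there are at most $e^{CN}$ such states.

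Fix two of them, and fix disjoint sets $S,D$ of smeared bonds. Let $E$ be the set of couplings for which

$$
|u_e|\ge a\ \text{ on }S,\qquad |u_f|\le\epsilon\ \text{ on }D,\qquad \sum_{e\in S,\,f\in D}P_{ef}^2>wN .\tag{12}
$$

Divide the cube into small cubes of side $r$, and put $\epsilon=r^2<a$. Suppose one small cube contains two points $J^0$ and $J^0+t$ of $E$. Let the corresponding fields be $u^0$ and $u^0+d$, so that $d$ is a gradient. Write $z_e=\sqrt{J^0_e}$ and $P=P(J^0)$, and multiply vectors componentwise.

Current conservation at the two points shows that $J^0d+t(u^0+d)$ is conserved. Also $P(zd)=0$. Hence

$$
zd=-(1-P)\,\frac{t\,(u^0+d)}{z}.\tag{13}
$$

This gives $\|d\|\le Cr\sqrt N$, so dropping $d$ on the right makes an error of norm at most $Cr^2\sqrt N$. On $D$ we have $|d_f|\le2r^2$. Now fix $J^0$ and the components of $t$ outside $S$, and let $y$ be the restriction of $tu^0/z$ to $S$. Equation (13) confines $P_{DS}\,y$ to a fixed ball of radius $Cr^2\sqrt N$, where $P_{DS}$ is the $D\times S$ block of $P$.

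This block has at most $2N$ singular values, each at most 1, and their squares sum to more than $wN$. So $k\ge wN/2$ of them are at least $\sqrt w/2$. Let the rows of the matrix $O$ be the corresponding right singular vectors. Then $Oy$ is confined to a $k$-dimensional ball of radius $Cr^2\sqrt{N/w}$, whose volume is at most $(Cr^2/w)^k$.

For a uniform point of the small cube, the coordinates of $y$ are independent, with densities at most $2/(ra)$. By the Cauchy–Binet formula, $O$ has a $k\times k$ minor of modulus at least $2^{-N}$. Conditioning on the other coordinates bounds the density of $Oy$ by $2^N(2/ra)^k$. For small $r$, the set $E$ therefore fills a fraction at most

$$
2^N\left(\frac{Cr}{aw}\right)^{wN/2}\tag{14}
$$

of every small cube. There are at most $e^{CN}$ choices of the two states and of $S,D$. Taking $r$ small enough makes the total probability less than $e^{-N}$. ∎

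By Lemma 1 and Markov's inequality, a replica has energy above $KN$ with probability at most $C/K$. Lemma 2 then gives, for every $a>0$,

$$
\lim_{\epsilon\to0}\ \limsup_{L\to\infty}\ \sup_{T\le1}\ \frac1N[\langle W(u)\rangle]=0,\tag{15}
$$

and the same holds for $v$.

To use this we need lower bounds on entries of $P$. Merge plaquettes across absent bonds, and call the resulting sets *faces*. Two faces are adjacent if they share a present bond. We say that distinct present bonds $e,f$ are *linked* if they separate a face $F$ from faces $F_1\neq F$ and $F_2\ne F$ respectively, and $F_1$ can be joined to $F_2$ by a path of faces avoiding $F$.

Write $P=P'+P''$, where $P'$ projects onto those currents that are differences of a height function on the faces. The remainder $P''$ accounts for currents around the torus and has rank at most 2. By translation invariance, $[(P''_{ef})^2]\le2/N$.

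Give the dual of each present bond conductance $1/J_e$. Let $\Gamma_F$ be the Green function of this network of faces, grounded at $F$. The usual formula for the projection onto height differences gives

$$
|P'_{ef}|=\frac{\Gamma_F(F_1,F_2)}{\sqrt{J_eJ_f}} .\tag{16}
$$

Here $\Gamma_F(F_1,F_2)$ is the expected number of visits to $F_2$ by the network's random walk, started at $F_1$ and stopped at $F$, divided by the total conductance at $F_2$. The walk may follow the path in the definition of a link. Thus $|P'_{ef}|\ge c>0$ whenever $F$ and that path lie in a given finite window, with $c$ depending only on the window.

We can now prove Theorem 1(b). Take any sequence with $T\to0$ and $L\to\infty$. By Lemma 1, a subsequence of the joint laws of the disorder, the bond types and $(u,v)$ converges to a law on the infinite lattice. In this limit, almost surely:

1. $u_ev_e=0$ on every smeared bond.
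2. If $e,f$ are smeared and linked, then $u_e\ne0$ implies $u_f\neq0$, and likewise for $v$.

The first statement is Lemma 1. For the second, let $\mathcal E$ be the event that two given bonds $e,f$ are smeared and linked inside a fixed window. Translation invariance and Eq. (16) give

$$
c^2\,\mathrm{Prob}\,(\mathcal E,\ |u_e|>a,\ |u_f|<\epsilon)\le\frac{2[\langle W(u)\rangle]+4}{N}.\tag{17}
$$

The inequalities in the event are strict, so the bound passes to the limit. Now use Eq. (15), let $a\to0$, and enlarge the window.

It follows that on any set of smeared bonds connected by links, one of $u,v$ vanishes identically. That is, $\theta^1=\pm\theta^2$ there, with a single sign. If the set contains all the bonds of two frustrated plaquettes $i,j$, then $\sigma_i^1\sigma_j^1\sigma_i^2\sigma_j^2=1$. The thermal average of this product is $\langle\sigma_i\sigma_j\rangle^2$, which is nonnegative in every sample. Restricting first to a finite window and then enlarging it, we obtain

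$$
\liminf_{T\to0,\ L\to\infty}G_{CG}(i,j)\ge\mathrm{Prob}\,(i,j\text{ are frustrated and their bonds lie in one such set}).\tag{18}
$$

What remains is a question about percolation. Since $1-p<\frac12$, all faces are finite, with exponential tails. Since $p\alpha<\frac12$, the duals of the absent and smeared bonds together form a unique infinite cluster. Call a plaquette $i$ *anchored* if

- it is frustrated and its four bonds are smeared;
- it belongs to this infinite dual cluster;
- for every face $F$ not containing it, it lies in the infinite component of the dual lattice with the plaquettes of $F$ removed.

This event has probability $\rho>0$. Indeed, for large $M$ there is positive probability that the infinite cluster comes within distance $M$ of $i$, and that no face containing a plaquette at distance $b>M$ has diameter $b/2$ or more. Make all bonds of the plaquettes within distance $M$ smeared, and make $i$ frustrated. This costs a finite factor, enlarges the infinite cluster to include $i$, and can only split faces. No face can then surround $i$.

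Let $i\ne j$ be anchored. A path between them in the infinite cluster gives, after erasing loops, a simple path of faces $F_0=\{i\},F_1,\dots,F_k=\{j\}$ that crosses only smeared bonds. For $0<l<k$, the third condition joins $i$ to $j$ while avoiding $F_l$. Together with the two remaining parts of the path, this joins $F_{l-1}$ to $F_{l+1}$ while avoiding $F_l$. So successive bonds of the path are linked. The four bonds of $i$ are also linked to each other, since removing one plaquette does not disconnect the dual lattice, and the same holds for $j$.

The right side of Eq. (18) is therefore at least the probability that $i$ and $j$ are both anchored. Product measures are mixing under translations, so this tends to $\rho^2$ as $|i-j|\to\infty$. This proves Eq. (6). The divergence of $\chi_{CG}$ follows because $G_{CG}\ge0$.

We next consider the undiluted model of Theorem 2, where a local argument gives a rate. Shifting the integers $m$ by a fixed $\pm k$ changes the vortex energy by

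$$
\mp2\pi\sum_eJ_e\theta_ek_e+2\pi^2\min_{d\ \rm gradient}\sum_eJ_e(k_e+d_e)^2 .\tag{19}
$$

Let $k$ move a vortex across one bond, or across two bonds of one plaquette. For unit couplings and $L\to\infty$, the minimum is the resistance between the initial and final positions. This is $\frac12$ in the first case, and $2/\pi$ or $2-4/\pi$ in the second [15]. For our couplings it is larger by at most a factor $1+\delta$.

Call $\theta$ *stable* in a region if

$$
|\theta_e|\le0.51\pi,\qquad|\theta_e-\theta_f|\le0.8\pi\tag{20}
$$

there, where $e,f$ are any two bonds of a plaquette, oriented along its boundary. For large $L$, a violation allows a shift that lowers the energy by more than $0.1$. Each shift is one-to-one on vortex states, so a given violation has thermal probability at most $Ce^{-0.1/T}$.

The midpoints of the bonds form a rotated square lattice, the medial lattice. Each of its unit *cells* consists of the four bonds at a site or the four bonds of a plaquette. A *strip* is a pair of adjacent rows or adjacent columns, and its *rungs* are the pairs of neighboring bonds across it. Along a strip, site cells and plaquette cells alternate. A square $\Lambda$ of the medial lattice is *blocking* if each of its strips contains a frustrated plaquette and an unfrustrated plaquette separated by one site cell.

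**Lemma 3.** *If $\Lambda$ is blocking, both replicas are stable in $\Lambda$, and $u_ev_e=0$ throughout $\Lambda$, then $u\equiv0$ or $v\equiv0$ in $\Lambda$.*

*Proof.* Give a bond type U if $u_e\ne0$, type V if $v_e\neq0$, and type 0 otherwise. No cell contains exactly one U. At a site this follows from current conservation. On a plaquette it follows because the circulation of $u$ is a multiple of $\pi$ while $|u_e|<\pi$. The same rule holds for V.

Suppose both U and V occur. Starting at a U, the rule lets us step repeatedly to another U in the cell facing a given V. We stay in the rectangle that they span and eventually reach the row or column of that V. So some row, say, contains a U and a V with only zeros between them.

If they are adjacent, the rule forces one U and one V in the next rung, and so on along the strip. Otherwise, look at the bonds next to the run of zeros in an adjacent row. By the rule they all have the same type. This type is neither U nor V, since a cell cannot contain U, V and 0 together. So they are zeros, and the rule then forces U and V at the two ends again. In either case, there is a strip across $\Lambda$ in which each rung has at most one U and at most one V.

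Consider the frustrated plaquette of the blocking pair in this strip. The circulations of $u$ and $v$ add to an odd multiple of $\pi$, and each has at most two terms. So one of them, say that of $u$, equals $\pm\pi$, and both its terms have modulus at least $0.49\pi$. Current conservation at the intervening site gives a U with $|u_e|\ge0.48\pi$ on the unfrustrated plaquette, which therefore has exactly two U bonds.

If their contributions to the circulation cancel, the second inequality in Eq. (20) fails. If not, the circulation of $u$ is $\pm\pi$. The plaquette is unfrustrated, so the circulation of $v$ is also $\pm\pi$. Then all four bonds have $|\theta_e|\ge0.49\pi$, and one replica has zero circulation. Equation (20) fails again. ∎

The relations used in this proof define a compact set of couplings and fields on $\Lambda$. Hence there is $\epsilon>0$, depending only on the size of $\Lambda$, for which the hypothesis $u_ev_e=0$ can be relaxed to $|u_ev_e|\le\epsilon$. The conclusion becomes $\max|u_e|<\pi/8$ or $\max|v_e|<\pi/8$. Since circulations are multiples of $\pi$, the product $\sigma^1_i\sigma^2_i$ is then constant on the frustrated plaquettes of $\Lambda$. By Lemma 1, Chebyshev's inequality and the bound on instabilities, these hypotheses fail with probability at most $C_\Lambda T/\delta$, even after conditioning on all the signs.

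Now tile the torus by rectangles with sides between $R$ and $2R$. To each tile assign a medial square of side $20R$ that contains it and its neighbors. Call the tile *good* if this square is blocking and the tile contains a frustrated plaquette. Goodness depends only on the signs and fails with probability at most $CRe^{-cR}$. Its range of dependence, measured in tiles, does not grow with $R$.

For large $R$, the Peierls estimate shows that clusters of bad tiles have exponential tails and rarely contain or surround a given tile. Follow a shortest path from the tile of $i$ to that of $j$, going around each bad cluster that it meets. With probability at least $1-\gamma$ this produces a chain of good tiles, and its mean length is at most $C|i-j|$.

Unless the hypotheses above fail somewhere on this chain, $\sigma^1\sigma^2$ is constant on all its frustrated plaquettes. They fail with probability at most $C_\gamma T|i-j|/\delta$. Since $i$ and $j$ are both frustrated with probability $\frac14$, Eq. (7) follows. For $T>1$ it is trivial once $C_\gamma\ge1$.

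Summing Eq. (7) over $j$ gives

$$
\chi_{CG}\ge c\,\min\left(L^2,\ \delta^2/T^2\right).\tag{21}
$$

Also, $[\langle q^2\rangle]\to1$ whenever $L\to\infty$ with $TL\to0$. Since $|q|\le1$, we have $g_{CG}\to1$ in the same limit. If $\nu_{CG}$ were less than 1, every fixed value of $L^{1/\nu_{CG}}T$ would lie in this regime, and $\tilde g$ would be identically 1. For the undiluted smeared model, the exponents in Eq. (5) must therefore obey

$$
\eta_{CG}=0,\qquad \nu_{CG}\ge1 .\tag{22}
$$

Theorem 1 shows that spin–chirality decoupling, inferred numerically in Refs. [2–4, 6], does occur in a nearest-neighbor XY spin glass on the square lattice with independent, identically distributed, symmetric couplings. The chiral correlation length diverges while the spin-glass correlation length does not grow beyond a fixed bound. A single length for spins and chiralities, as proposed in Refs. [5, 8], thus cannot hold for all bond distributions.

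Some questions remain open. Theorem 1 gives no rate for the chiral divergence. Its cages rely on dilution and on equal magnitudes, and they do not cut off correlations of $e^{2i\phi}$. The bound on $\nu_{CG}$ in Eq. (22) lies below the numerical estimates, and we have no upper bound on $\nu_{SG}$ without dilution. Such a bound is the natural next step toward deciding whether the undiluted model also decouples.

---

[1] J. Villain, J. Phys. C **10**, 4793 (1977).

[2] H. Kawamura and M. Tanemura, Phys. Rev. B **36**, 7177 (1987); J. Phys. Soc. Jpn. **60**, 608 (1991).

[3] P. Ray and M. A. Moore, Phys. Rev. B **45**, 5361 (1992).

[4] H. S. Bokil and A. P. Young, arXiv:cond-mat/9512042.

[5] J. M. Kosterlitz and N. Akino, arXiv:cond-mat/9806339.

[6] M. Weigel and M. J. P. Gingras, arXiv:cond-mat/0510614; arXiv:0706.0227.

[7] M. Ney-Nifle, H. J. Hilhorst and M. A. Moore, Phys. Rev. B **48**, 10254 (1993); M. J. Thill, M. Ney-Nifle and H. J. Hilhorst, arXiv:cond-mat/9504119.

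[8] M. Ney-Nifle and H. J. Hilhorst, arXiv:cond-mat/9409049.

[9] B. Douçot and J. Vidal, arXiv:cond-mat/0202115.

[10] A. J. Bray and S. Feng, Phys. Rev. B **36**, 8456 (1987).

[11] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991); see also P. Balister, B. Bollobás and O. Riordan, arXiv:1402.0834.

[12] J. Villain, J. Phys. (Paris) **36**, 581 (1975); J. V. José, L. P. Kadanoff, S. Kirkpatrick and D. R. Nelson, Phys. Rev. B **16**, 1217 (1977).

[13] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999).

[14] F. Wegner, Z. Phys. B **44**, 9 (1981).

[15] J. Cserti, Am. J. Phys. **68**, 896 (2000).
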